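\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Hexagonal geodesic 3-webs via separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Agafonov's theorem that hexagonal geodesic 3-webs on a surface correspond to cubic first integrals of the geodesic flow with three distinct real roots. Both implications are read off from one first order identity, which shows that the equation of the third foliation has separated variables. As a supplement, we show without computer algebra that the system governing the metrics of such surfaces is diagonalizable and semi-Hamiltonian.
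\end{abstract}

\section{Introduction}

Imagine weaving a curved basket from straight flat ribbons running in three directions. A ribbon cannot bend sideways, so it follows a geodesic. If the ribbons are also to meet three at a time, in the pattern of a triangular lattice, then the weave is a discrete model of a {\it hexagonal geodesic 3-web}. Which shapes can be woven in this way?

The question goes back to Finsterwalder \cite{Fi-99}, who found such webs on all surfaces of revolution. St\"ackel \cite{St-03} wrote down the equations for the metric, Graf and Sauer \cite{GS-24} described the webs in the plane by means of cubic curves, and Blaschke \cite{Bl-55} asked for a criterion valid on an arbitrary surface. The answer is due to Agafonov \cite{Ag-21}: the web exists exactly when the geodesic flow has a cubic first integral with three distinct real roots.

The proof in \cite{Ag-21} is computational. The Poisson bracket of the cubic with the Hamiltonian is split into five equations. To pass from the web to the integral, these are reduced modulo the equations for the metric. To pass back, they are solved for five derivatives and differentiated, and the results are substituted into the Blaschke curvature, which is found to vanish. The later papers \cite{Aq-21,AA-24} quote the theorem from \cite{Ag-21}, and we know of no other proof.

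In this paper we show that the equations need not be solved or differentiated, and that the curvature of the web need not be computed. As in \cite{Ag-21}, we take two of the foliations as coordinate lines. We write the cubic in velocities and take out the factor $\det g$. Its two remaining coefficients then turn out to be functions of one variable each, and hexagonality is evident. The factor is suggested by the explicit integral in \cite{Ag-21}, credited there to a referee. It is also the weight that makes the equation for cubic integrals projectively invariant (see e.g. \cite{Kr-24}). The new point is the identity of Lemma \ref{key} and its use for both implications. The whole proof is in Section \ref{main}.

It was also shown in \cite{Ag-21}, with the help of Maple, that St\"ackel's system is diagonalizable and semi-Hamiltonian. In Section \ref{system}, which is not needed for the main theorem, we deduce this from the same identity by the method of Bialy and Mironov \cite{BM-11}.

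\section{Geodesic 3-webs and cubic first integrals}\label{main}

Let $M$ be a surface with a Riemannian or pseudo-Riemannian metric $g$. All objects are smooth. In local coordinates we write
$$
g=E\,du^2+2F\,du\,dv+G\,dv^2,\qquad \Delta=EG-F^2,
$$
and denote the velocity $(\dot u,\dot v)$ by $(\xi,\eta)$. A dot is the derivative along affinely parametrized geodesics.

\begin{definition}
A 3-web is given locally by three pairwise transverse foliations. It is geodesic if its leaves are unparametrized geodesics. It is hexagonal if near each point there are coordinates in which its leaves are $u={\rm const}$, $v={\rm const}$ and $u+v={\rm const}$.
\end{definition}
This form of hexagonality is classically equivalent to the closing of small hexagons and to the vanishing of the Blaschke curvature \cite{BB-38}.

\begin{definition}
A cubic integral is a function $I$ on $TM$, homogeneous cubic in $(\xi,\eta)$, such that $\dot I=0$. Its real roots at a point are the tangent directions on which it vanishes.
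\end{definition}
Since $g$ identifies $TM$ with $T^*M$, it makes no difference whether one uses velocities or momenta here.

\begin{lemma}\label{key}
Suppose that both families of coordinate lines are geodesic. Let
\begin{equation}\label{form}
I=\Delta\,\xi\eta\,(a\xi+b\eta)
\end{equation}
with arbitrary functions $a(u,v)$, $b(u,v)$. Then, for some function $c(u,v)$,
\begin{equation}\label{identity}
\dot I=\Delta\,\xi\eta\,(a_u\xi^2+c\,\xi\eta+b_v\eta^2).
\end{equation}
\end{lemma}
{\it Proof:} The hypothesis means that $\Gamma^2_{11}=\Gamma^1_{22}=0$. The equations of geodesics and the standard formula $\partial_i\Delta=2\Delta\sum_j\Gamma^j_{ij}$ therefore give
$$
\begin{array}{l}
\dot\xi=-\xi\,(\Gamma^1_{11}\xi+2\Gamma^1_{12}\eta),\\[3pt]
\dot\eta=-\eta\,(2\Gamma^2_{12}\xi+\Gamma^2_{22}\eta),\\[3pt]
\dot\Delta=2\Delta\,[(\Gamma^1_{11}+\Gamma^2_{12})\xi+(\Gamma^1_{12}+\Gamma^2_{22})\eta].
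\end{array}
$$
In the sum $\dot\Delta/\Delta+2\dot\xi/\xi+\dot\eta/\eta$ the terms with $\xi$ cancel. Hence
$$
(\Delta\xi^2\eta)^{\textstyle\cdot}=(\Gamma^2_{22}-2\Gamma^1_{12})\,\Delta\xi^2\eta^2
\quad\mbox{and, symmetrically,}\quad
(\Delta\xi\eta^2)^{\textstyle\cdot}=(\Gamma^1_{11}-2\Gamma^2_{12})\,\Delta\xi^2\eta^2 .
$$
Since $\dot a=a_u\xi+a_v\eta$ and $\dot b=b_u\xi+b_v\eta$, the product rule gives (\ref{identity}).
\hfill $\Box$

\begin{theorem}[Agafonov]\label{equiv}
Locally, a surface carries a hexagonal geodesic 3-web if and only if its geodesic flow has a cubic integral with three distinct real roots. More precisely:
\begin{enumerate}
\item[1)] if a cubic integral has three distinct real roots at each point, then these roots are the directions of a hexagonal geodesic 3-web;
\item[2)] every hexagonal geodesic 3-web arises in this way near each point, from an integral that is unique up to a constant factor.
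\end{enumerate}
\end{theorem}
{\it Proof:} 1) The roots are simple, so locally they form three smooth direction fields and define a 3-web. A geodesic that starts in a root direction keeps $I=0$. Its velocity thus remains a root, and by continuity the same root. So the web is geodesic.

Choose coordinates $u,v$, ranging over a rectangle, whose coordinate lines are two of the foliations. Then $I$ is divisible by $\xi\eta$ and has the form (\ref{form}). The functions $a,b$ vanish nowhere, because the roots are distinct. By (\ref{identity}), the condition $\dot I=0$ forces $a_u=b_v=0$. The equation $a\,du+b\,dv=0$ of the third foliation therefore separates:
$$
\frac{du}{b(u)}+\frac{dv}{a(v)}=0 .
$$
In the coordinates $U=\int du/b(u)$, $V=\int dv/a(v)$ the three foliations are the level curves of $U$, $V$ and $U+V$. So the web is hexagonal.

2) Choose coordinates in which the foliations are the level curves of $u$, $v$ and $u+v$, and put
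\begin{equation}\label{integral}
I=\Delta\,\xi\eta\,(\xi+\eta).
\end{equation}
By (\ref{identity}) with $a=b=1$, we have $\dot I=c\,\Delta\xi^2\eta^2$. Through each point passes a geodesic $u+v={\rm const}$, along which $I\equiv0$ and $\xi\eta\ne0$. Hence $c=0$, and $I$ is an integral.\footnote{In momenta, (\ref{integral}) is the integral of \cite{Ag-21} with the factor $\mu=\Delta^{-2}$. This is the value obtained in the proof there; the statement in the arXiv version has the exponent $-1$.} Any cubic with the same roots has the form (\ref{form}) with $a=b$. If it is an integral, then $a_u=a_v=0$ by (\ref{identity}), so it is a constant multiple of $I$.
\hfill $\Box$

\begin{corollary}\label{global}
On a simply connected surface, hexagonal geodesic 3-webs are in one-to-one correspondence with globally defined cubic integrals having three distinct real roots at each point, taken up to a constant factor.
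\end{corollary}
{\it Proof:} The local integrals of a given web differ by nonzero constants on connected overlaps. They can therefore be continued along any path, and on a simply connected surface the result does not depend on the path.
\hfill $\Box$

\medskip
\noindent{\bf Remark.} The cancellation in Lemma \ref{key} has a geometric meaning. Let $g$ be Riemannian, and consider a leaf $v=v_0$ with unit speed. A nearby geodesic $v=v_0+\varepsilon\varphi(t)+o(\varepsilon)$ has normal displacement $\varepsilon y\varphi+o(\varepsilon)$, where $y=\sqrt\Delta\,\xi$; the nearby leaves correspond to constant $\varphi$. Thus $y$ and $y\varphi$ solve the Jacobi equation, and their Wronskian $y^2\dot\varphi$ is constant. On the nearby geodesic, $I=\varepsilon\,a\,y^2\dot\varphi+o(\varepsilon)$. So if $I$ is conserved, then $a$ is constant along the leaf.

\section{Riemann invariants of the system for the metric}\label{system}

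In this section $g$ is positive definite. The level curves of $u$, $v$ and $u+v$ are geodesics if and only if
\begin{equation}\label{hydro}
\Gamma^2_{11}=0,\qquad \Gamma^1_{22}=0,\qquad \Gamma^1_{11}-2\Gamma^2_{12}+\Gamma^2_{22}-2\Gamma^1_{12}=0 .
\end{equation}
This is St\"ackel's system for $Z=(E,F,G)$. It is linear and homogeneous in $Z_u,Z_v$, with coefficients depending only on $Z$.

\begin{definition}
Such a system is diagonalizable if, in suitable local coordinates $R^1,R^2,R^3$ on the space of the variables $Z$, it is equivalent to
\begin{equation}\label{diag}
R^i_u=\lambda^i(R)\,R^i_v,\qquad i=1,2,3 .
\end{equation}
It is semi-Hamiltonian if, moreover, the $\lambda^i$ are distinct and $\partial_kA_{ij}=\partial_jA_{ik}$ for distinct $i,j,k$, where $\partial_i=\partial/\partial R^i$ and $A_{ij}=\partial_j\lambda^i/(\lambda^j-\lambda^i)$.
\end{definition}
These are the systems to which Tsarev's generalized hodograph method applies \cite{Ts-85}. The proof below uses two known ideas. Critical values of the integral serve as the $R^i$, as in \cite{BM-11,Bi-11}, and the semi-Hamiltonian property comes from conservation laws, as in \cite{Se-94}.

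\begin{theorem}[Agafonov]
System (\ref{hydro}) is diagonalizable and semi-Hamiltonian.
\end{theorem}
{\it Proof:} We argue at a single point, regarding (\ref{hydro}) as three linear equations for the six components of $Z_u,Z_v$. Let $I$ be the cubic (\ref{integral}). The computation in Lemma \ref{key} is pointwise, and for $a=b=1$ it shows that $c$ is the third expression in (\ref{hydro}). So (\ref{hydro}) implies $\dot I=0$. Regarding $g$ as a quadratic form in $(\xi,\eta)$, we get $\dot\rho=0$ for
$$
\rho=\ln|I|-{\textstyle\frac32}\ln g ,
$$
which is a function of $Z$ and of the direction $[\xi:\eta]$.

For fixed $Z$, the function $\rho$ tends to $-\infty$ at the three web directions, so it has a critical point on each of the three arcs between them. Critical directions are roots of the nonzero cubic $I_\xi g_\eta-I_\eta g_\xi$. Hence there are exactly three of them, they are simple roots, and they depend smoothly on $Z$. Write them as $w_i=(1,-\lambda^i)$, and put $R^i(Z)=\rho(Z,w_i)$. Since $w_i$ is critical, changes of direction contribute neither to $dR^i$ nor to $\dot\rho$ at $w_i$. So the equation $\dot\rho=0$ at the velocity $w_i$ is the $i$-th equation (\ref{diag}).

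For the same reason, a variation $h$ of $g$ changes $R^i$ by
$$
{\rm tr}_g\,h-{\textstyle\frac32}\,h(w_i,w_i)/g(w_i,w_i).
$$
If all three changes vanish, then the quadratic form $({\rm tr}_g\,h)\,g-\frac32h$ has three null directions and is zero. Taking its trace gives ${\rm tr}_g\,h=0$, whence $h=0$. Thus the $R^i$ are local coordinates. Equations (\ref{diag}) are then three independent consequences of the three equations (\ref{hydro}), so the two systems are equivalent.

Next, a unit vector field $e$ with dual form $e^\flat=Q\,du+P\,dv$ satisfies $\iota_e\,de^\flat=(\nabla_ee)^\flat$. It is therefore geodesic if and only if $P_u=Q_v$. Taking for $e$ the unit fields along $\partial_u$, $\partial_v$ and $\partial_u-\partial_v$, we write (\ref{hydro}) as three equations of this form, with $P,Q$ functions of $Z$. Each is a linear combination of the equations (\ref{diag}):
$$
P_u-Q_v=\sum_i\partial_iP\,(R^i_u-\lambda^iR^i_v).
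$$
Hence $\partial_iQ=\lambda^i\partial_iP$, and the gradients of the three functions $P$ are linearly independent. Cross-differentiation gives
$$
\partial_i\partial_jP=A_{ij}\,\partial_iP+A_{ji}\,\partial_jP,\qquad i\ne j .
$$
For distinct $i,j,k$, these formulas turn $\partial_k(\partial_i\partial_jP)-\partial_j(\partial_i\partial_kP)$ into a linear form in the gradient of $P$, in which the coefficient of $\partial_iP$ is $\partial_kA_{ij}-\partial_jA_{ik}$. This form vanishes on three independent gradients, so it is zero.
\hfill $\Box$

\section{Concluding remarks}

\noindent$\bullet$ {\it Affine connections}

\smallskip
Lemma \ref{key} and Theorem \ref{equiv} use only that the connection is torsion-free and preserves an area form. They hold, with the same proofs, for any such connection, if $\Delta$ denotes the squared density of that form.

\medskip
\noindent$\bullet$ {\it Surfaces that are not simply connected}

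\smallskip
Theorem \ref{equiv} is local, as it is in \cite{Ag-21}, and the hypothesis of Corollary \ref{global} cannot be dropped. The flat cone $(\mathbb R^2\setminus\{0\})/\pm1$ carries the web of level lines of $x$, $y$ and $x+y$. A cubic integral on the cone lifts to the punctured plane, where it is a cubic polynomial in $\dot x$, $\dot y$ and $L=x\dot y-y\dot x$ with constant coefficients \cite{Th-86}. Invariance under $\pm1$ leaves only $L\,(q(\dot x,\dot y)+kL^2)$, with $q$ a quadratic form and $k$ a constant. The radial direction is a simple root at every point only if $q$ is definite, and then it is the only real root near the vertex. So no cubic integral on the cone has three distinct real roots everywhere.

\end{document}
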